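\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\nub}{\nu_\bullet}
\newcommand{\nuw}{\nu_\circ}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The Ising model on maps: equations of minimal order]{The Ising model on maps of arbitrary genus: ordinary differential equations of minimal order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the generating function of the Ising model on maps of all genera whose vertex degrees lie in a finite set. For cubic maps, Bousquet-M\'elou, Carrance and Louf found a partial differential equation in three variables. We prove that, for every finite set of degrees, this series satisfies a polynomial \emph{ordinary} differential equation in the size variable, and we determine its least possible order for generic weights. If $d\ge3$ is the largest degree, this order is $2d(d-2)$, or $d(d-2)$ when all degrees are even. We also determine it in the absence of a magnetic field.

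For cubic maps the order is $6$. We give an explicit system of six first order equations, which yields a recurrence indexed by the size and the genus only.
\end{abstract}

\maketitle

\section{Introduction}

Counting \emph{maps}, that is, graphs embedded in surfaces, by size and genus is a classical problem. The recursions that descend from Tutte's work, including topological recursion~\cite{Eyn}, describe each fixed genus in detail but become impractical as the genus grows. For some families, integrable hierarchies do better. The best known example is the Goulden--Jackson recurrence for cubic maps~\cite{GJ} (see also~\cite{KKN}). It is indexed by size and genus only, and amounts to an ordinary differential equation (ODE) in the size variable. Other such recurrences appear in~\cite{CC,KZ}, and Louf~\cite{Louf} found recurrences that control degrees. Recently, Bonzom~\cite{Bon} obtained a system of ODEs for bipartite maps with bounded face degrees.

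The \emph{Ising model} is harder, since it requires control of two families of degrees, one for each color. It was solved on planar maps by Kazakov and Boulatov~\cite{Ka,BK}. In arbitrary genus, Bousquet-M\'elou, Carrance and Louf~\cite{BCL} proved that the series of Ising cubic maps satisfies a partial differential equation in the size variable and the two Ising weights. This gives a polynomial time algorithm, based on a recurrence with four indices. One may ask whether the derivatives with respect to the weights can be avoided, and whether other degrees can be handled. We answer both questions positively, and find the least order of the resulting equations.

An \emph{Ising map} is a map whose vertices are colored black or white. It receives a weight $\nub$ per black-black edge, $\nuw$ per white-white edge, and $w_k^\bullet$ (resp.\ $w_k^\circ$) per black (resp.\ white) vertex of degree $k$. We speak of \emph{zero field} when $\nub=\nuw$ and $w^\bullet_k=w^\circ_k$ for all $k$. Let $\vec I(t,s)$ count rooted Ising maps with these weights, by edges ($t$) and genus ($s$). Its \emph{order} is the least $r$ such that $\vec I,\partial_t\vec I,\dots,\partial_t^r\vec I$ satisfy a nonzero polynomial equation, with coefficients depending polynomially on $t$, $s$ and the weights.

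\begin{theorem}\label{thm:main}
Let $\cS$ be a finite set of positive integers with largest element $d\ge3$. For Ising maps with vertex degrees in $\cS$ and indeterminate weights, the order of $\vec I$ is exactly as follows.
\[
\begin{array}{l|c|c}
 & \cS\text{ contains an odd number} & \cS\text{ contains no odd number}\\ \hline
\text{with a field} & 2d(d-2) & d(d-2)\\
\text{zero field} & (d+1)(d-2) & (d+2)(d-2)/2
\end{array}
\]
When $\cS=\{d\}$, this remains true with all vertex weights equal to $1$. For arbitrary values of the weights in a field of characteristic $0$, these numbers are upper bounds.
\end{theorem}

For instance, the rooted series of~\cite{BCL} satisfies an ODE of order $6$, and none of order $5$. When $\nub=\nuw$ its order is $4$. For quartic maps the orders are $8$ and $6$. In the cubic case we make the equations explicit.

\begin{theorem}\label{thm:cubic-intro}
The series of rooted Ising cubic maps is a polynomial expression in the solution of an explicit system of six first order ODEs in $t$, stated in Theorem~\ref{thm:cubic}. This system is invariant under the exchange of colors, and determines its solution by a recurrence in size and genus.
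\end{theorem}

The same tools give the following algorithm, whose cost is optimal up to logarithmic factors.

\begin{prop}\label{prop:algo}
Fix $d\ge3$, and take $\nub,\nuw$ in a field of characteristic $0$. The partition functions of $d$-regular Ising maps, for all genera and all sizes up to $n$ edges, can be computed with $n^2(\log n)^{O(1)}$ field operations.
\end{prop}

The output has $\Theta(n^2)$ entries. By comparison, the recurrence of~\cite{BCL} carries whole polynomials in $\nub$ and $\nuw$, hence of the order of $n^4$ coefficients. We do not treat unbounded degrees, nor do we classify the special weights for which the order drops.

Our starting point is the two-matrix model, with its biorthogonal polynomials and string equations~\cite{IZ,Meh,Ka,BK}. This material is classical, and Proposition~\ref{prop:algo} follows from it by standard computer algebra. For each fixed matrix size $N$, the model is known to be isomonodromic~\cite{BEH,BM}. In a critical scaling limit, the quartic model converges to a Hamiltonian system, the $(3,4)$ string equation~\cite{DHL}. Here we need equations that are exact and hold for an indeterminate $N$, since $N$ records the genus. For the lower bound, we insert the asymptotic expansion of the coefficients into a linearized equation. This idea comes from the theory of divergent series~\cite{Ben,Mal,Bor}, and we combine it with Galois conjugation and the symmetry $N\mapsto-N$. To our knowledge, the orders in Theorem~\ref{thm:main} and the cubic system are new.

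In Section~\ref{sec:string} we set up the string equations and prove Proposition~\ref{prop:algo}. Section~\ref{sec:upper} gives the upper bounds of Theorem~\ref{thm:main}. Section~\ref{sec:cubic} deals with cubic maps, and Section~\ref{sec:lower} gives the lower bounds.

\section{Ising maps and the string equations}\label{sec:string}

\subsection{Definitions}

Maps are connected, orientable and have at least one edge. A map is \emph{rooted} by marking a corner. We write
\[
D_t=t\partial_t,\qquad z=\sqrt t,\qquad \Delta=1-\nub\nuw,
\]
and denote by $R$ the ring of polynomials over $\Q$ in the weights.

Let $\vec F(t,N)$ count rooted Ising maps by edges ($t$) and faces ($N$). Define $F\equiv F(N)$ by $2D_tF=\vec F$ and $F|_{t=0}=0$. If $w$ denotes the list of vertex weights, Euler's formula gives
\begin{equation}\label{euler}
\vec I(t,N^{-2};w)=N^{-2}\,\vec F(t/N,N;Nw).
\end{equation}
The order is unchanged by an algebraic extension of the field of coefficients. Hence, for indeterminate weights, $\vec I$ and $\vec F$ have the same order.

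\begin{lemma}\label{lem:spec}
Specializing the weights does not increase the order.
\end{lemma}

\begin{proof}
Specialize them one at a time. Before setting a weight $w$ to $w_0$, divide the equation by the largest power of $w-w_0$ that divides it. The specialized equation is then nonzero.
\end{proof}

\subsection{From maps to biorthogonal polynomials}

Let $\Ex$ be the Gaussian linear form on $R[x,y]$ with $\Ex[x^2]=\nub$, $\Ex[xy]=1$ and $\Ex[y^2]=\nuw$. Set
\[
V(x)=\sum_{k\le d}w_k^\bullet\frac{(zx)^k}{k},\qquad
W(y)=\sum_{k\le d}w_k^\circ\frac{(zy)^k}{k},\qquad
\av f=\Ex\big[f\,e^{V(x)+W(y)}\big]\in R[[z]].
\]
For real $\nub,\nuw>1$, let
\[
q(x,y)=\frac{\nuw x^2-2xy+\nub y^2}{\nub\nuw-1},
\]
and let $(M_\bullet,M_\circ)$ be random $N\times N$ Hermitian matrices with density proportional to $\exp(-\frac12\Tr q(M_\bullet,M_\circ))$. We use the following classical identities of formal power series~\cite{IZ,Meh,Eyn}:
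\begin{equation}\label{matrix}
e^{F(N)}=\Ex\big[e^{\Tr V(M_\bullet)+\Tr W(M_\circ)}\big]
=\frac{\det\big(\av{x^iy^j}\big)_{0\le i,j<N}}{0!\,1!\cdots(N-1)!}.
\end{equation}
The first is Wick's expansion. The second follows from the Harish-Chandra--Itzykson--Zuber and Andr\'eief formulas. The coefficients of the two outer terms are polynomials in the weights, so these terms agree in $R[[z]]$.

The determinants are invertible in $R[[z]]$. Thus there are unique monic polynomials $P_n(x)$ and $Q_n(y)$ of degree $n$ such that
\[
\av{P_nQ_m}=h_n\one_{n=m},\qquad\text{and}\qquad h_n=n!\,e^{F(n+1)-F(n)}.
\]
The \emph{matrix} of a polynomial $\phi(x,y)$ has entries $\av{\phi P_nQ_m}/h_m$. Let $X$ and $Y$ be the matrices of $x$ and $y$. Then $xP_n=\sum_mX_{nm}P_m$, and the matrix of $x^iy^j$ is $X^iY^j$. Comparing degrees gives
\begin{equation}\label{hess}
X_{n,n+1}=1,\qquad X_{nm}=0\ \ (m>n+1),\qquad Y_{nm}=0\ \ (m<n-1),
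\end{equation}
and $Y_{n,n-1}=\gamma_n:=h_n/h_{n-1}$.

\begin{lemma}\label{lem:flow}
Let $\partial$ be a variation of the moments of the form $\partial\av{x^iy^j}=\av{\phi\,x^iy^j}$. Let $\Phi$ be the matrix of $\phi$, and $\Phi_<$ its strictly lower triangular part. Then $\partial\log h_n=\Phi_{nn}$ and $\partial X=[X,\Phi_<]$.
\end{lemma}

\begin{proof}
The polynomials $\partial P_n$ and $\partial Q_n$ have degree less than $n$. Differentiating $\av{P_nQ_m}$ gives the first identity when $m=n$, and $\partial P_n=-\sum_{m<n}\Phi_{nm}P_m$ when $m<n$. Now differentiate $xP_n=\sum_m X_{nm}P_m$.
\end{proof}

For $\partial=z\partial_z$, the lemma applies with $\Phi=XV'(X)+YW'(Y)$. In particular,
\begin{equation}\label{trace}
\vec F(t,N)=\sum_{n<N}\big(XV'(X)+YW'(Y)\big)_{nn}.
\end{equation}

\subsection{The string equations}

Gaussian integration by parts gives
\begin{equation}\label{ibp}
\av{(y-\nuw x-\Delta V'(x))f}=\Delta\av{\partial_xf},\qquad
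\av{(x-\nub y-\Delta W'(y))f}=\Delta\av{\partial_yf}.
\end{equation}
Taking $f=P_nQ_m$, we obtain the \emph{string equations}
\begin{align}
X_{nm}&=\nub Y_{nm}+\Delta W'(Y)_{nm} &&(m\le n),\label{S1}\\
Y_{nm}&=\nuw X_{nm}+\Delta V'(X)_{nm}+\Delta\, n\one_{m=n-1} &&(m\ge n-1).\label{S2}
\end{align}
They imply that $X_{nm}=Y_{nm}=0$ when $|n-m|\ge d$. Moreover, the first identity of~\eqref{ibp} says that $Y-\nuw X-\Delta V'(X)$ is $\Delta$ times the matrix of $d/dx$ in the basis $(P_n)$. Hence
\begin{equation}\label{comm}
[X,Y]=\Delta.
\end{equation}

When $m\in\{n-1,n\}$, both string equations apply, and we can solve them:
\begin{equation}\label{S3}
\begin{split}
X_{nm}&=\nub\big(n\one_{m=n-1}+V'(X)_{nm}\big)+W'(Y)_{nm},\\
Y_{nm}&=n\one_{m=n-1}+V'(X)_{nm}+\nuw W'(Y)_{nm}.
\end{split}
\end{equation}
Recall that $V'$ and $W'$ are multiples of $z$. Therefore~\eqref{hess}, \eqref{S3}, equation~\eqref{S1} for $m\le n-2$ and equation~\eqref{S2} for $m\ge n+1$ determine $X$ and $Y$, order by order in $z$.

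The same recursion makes sense when the indices range over $N+\mathbb Z$, with $N$ an indeterminate. It then defines banded matrices with entries in $R[N][[z]]$, on which a shift of the indices acts as a shift of $N$.

Set $N=0$ in these matrices. By induction on the order in $z$, the entries with $m<0\le n$ vanish. Indeed, this property is preserved by products, and the term $n\one_{m=n-1}$ is zero there. So the entries with $n,m\ge0$ solve the original recursion, and are the original entries.

Consequently, \emph{a polynomial identity between entries $X_{N+i,N+j}$, $Y_{N+i,N+j}$, series $F(N+i)$ and their derivatives holds for an indeterminate $N$ as soon as it holds for all large integers $N$}. We use this freely below.

\subsection{Effective calculation}

\begin{proof}[Proof of Proposition~\ref{prop:algo}]
The coefficient of $t^e$ in $\vec F$ is a polynomial in $N$ of degree at most $e+1$. For regular maps, the numbers of edges and faces determine the genus. By fast interpolation, it thus suffices to compute~\eqref{trace} modulo $z^{2n+1}$ for $N=0,\dots,n+1$.

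In the above recursion, each gain of one order in $z$ uses entries whose indices are larger by at most $d$. Hence only $O(n)$ entries matter, and each is defined by $O(1)$ products of series. Online multiplication~\cite{vdH} performs each product in $n(\log n)^{O(1)}$ operations.
\end{proof}

\section{An upper bound on the order}\label{sec:upper}

By Lemma~\ref{lem:spec}, we may assume that the weights are indeterminates, subject only to the constraints of the case considered in Theorem~\ref{thm:main}. Let $\K$ be the fraction field of $R$. Let $K\subset\K(N)((z))$ be the field generated over $\K(N,z)$ by all the entries of $X$ and $Y$, indexed by $N+\mathbb Z$.

\begin{lemma}\label{lem:closed}
The field $K$ is stable under $\partial_z$ and contains $\vec F$.
\end{lemma}

\begin{proof}
By~\eqref{S2}, the field $K$ is generated by the entries of $X$ and the $\gamma_n$. Their derivatives lie in $K$ by Lemma~\ref{lem:flow}, because $\Phi$ is banded.

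Next, \eqref{comm} gives $(k+1)\Delta X^k=[X^{k+1},Y]$ and $(k+1)\Delta Y^k=[X,Y^{k+1}]$. For banded matrices $A$ and $B$,
\[
\sum_{n<N}[A,B]_{nn}=\sum_{n<N\le m}(A_{nm}B_{mn}-B_{nm}A_{mn}),
\]
and the right-hand side involves only indices within a bounded distance of $N$. So~\eqref{trace} is a polynomial in finitely many generators of $K$.
\end{proof}

The upper bounds of Theorem~\ref{thm:main} now follow from the next proposition.

\begin{prop}\label{prop:trdeg}
The transcendence degree of $K$ over $\K(N,z)$ is at most the number given in Theorem~\ref{thm:main}.
\end{prop}

\begin{proof}
Fix a window $\{N-L,\dots,N+L\}$. Call \emph{unknowns} the entries $X_{nm}$ with $0\le n-m<d$ and $Y_{nm}$ with $-1\le m-n<d$, where both indices lie in the window. Each unknown is the left-hand side of one equation~\eqref{S1} or~\eqref{S2}. Call this equation \emph{internal} if it involves only entries indexed by the window.

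At $z=0$, the Jacobian matrix of all these equations is block diagonal, with blocks $(1)$ and $\left(\begin{smallmatrix}1&-\nub\\-\nuw&1\end{smallmatrix}\right)$. Hence the internal equations have linearly independent gradients at our solution. By the Jacobian criterion, the transcendence degree of the field generated by the unknowns is at most the number of equations that are not internal. We bound this number independently of $L$.

The entry $V'(X)_{nm}$ is a sum over paths from $n$ to $m$ with at most $d-1$ steps, in which every upward step is $+1$. A path with a downward step has at most $d-2$ upward steps, so it stays in $[m-d+2,\,n+d-2]$. Therefore:
\begin{itemize}
\item if $m=n+k$ with $k\ge0$, the paths overshoot each end of $[n,m]$ by at most $\max(d-2-k,0)$;
\item if $m=n-1$, they overshoot each end of $[m,n]$ by at most $d-2$.
\end{itemize}
The first bound also holds for $W'(Y)_{n,n-k}$, by reversing directions. Set $\sigma=\sum_{k\ge0}\max(d-2-k,0)=(d-1)(d-2)/2$. At each end of the window, at most $\sigma$ equations~\eqref{S1} and $\sigma+d-2$ equations~\eqref{S2} fail to be internal. The total is
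\[
2(2\sigma+d-2)=2d(d-2).
\]

If all degrees are even, $P_n$ and $Q_n$ have the parity of $n$, so the entries with $n-m$ even vanish. We discard them and their equations. Only odd $k$ remain, so $\sigma$ becomes $(d-2)^2/4$, and the total becomes $d(d-2)$.

In zero field we have $P_n=Q_n$, which gives
\[
\gamma_{n+1}\cdots\gamma_m\,Y_{nm}=X_{mn}\qquad(m\ge n).
\]
We use these relations, which are all internal, in place of~\eqref{S2} for $m\ge n$. The gradients remain independent at $z=0$. Indeed, for $m>n$ the new relation is then the only equation involving $Y_{nm}$, with coefficient $(n+1)\cdots m\neq0$. For $m=n$, the forms $Y_{nn}-X_{nn}$ and $X_{nn}-\nub Y_{nn}$ are independent. The total is now $2(\sigma+d-2)$. For the two values of $\sigma$, this is $(d+1)(d-2)$ and $(d+2)(d-2)/2$.
\end{proof}

\section{Ising cubic maps}\label{sec:cubic}

\subsection{A system of ODEs}

In this section $\cS=\{3\}$ and the vertex weights are $1$. A bar denotes the exchange of colors. Set
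\[
\alpha=\frac{\nub}2-\frac{\nuw^2}4,\qquad
\bar\alpha=\frac{\nuw}2-\frac{\nub^2}4,\qquad
\eta=\frac{3\nub\nuw-\nub^3-\nuw^3}4 .
\]
We use six variables $a,\bar a,b,\bar b,u,v$ and a parameter $J$. The bar fixes $u$, $v$ and $J$. With the abbreviations
\[
c=\bar a-a^2-\alpha-b,\qquad \bar c=a-\bar a^2-\bar\alpha-\bar b,
\]
define
\begin{align*}
H_1&=2auv-bc-u\bar c-v\bar b+Ja,\\
H_2&=-uv(1-u)(1-v)+v(ab+\bar a\bar b-b\bar b)+u(ac+\bar a\bar c-c\bar c)\\
&\qquad-\bar abc-a\bar b\bar c-b\bar c-\bar bc+J(a\bar a+u+v-uv),\\
H&=H_2-2\alpha H_1-2\bar\alpha\bar H_1 .
\end{align*}

\begin{theorem}\label{thm:cubic}
Let $J=\Delta^3t^3$ and $\hbar=\varepsilon J$, where $\varepsilon^2=s$. The system
\begin{equation}\label{system}
\begin{aligned}
\hbar(D_t-1)a&=-\partial_bH,&\qquad \hbar(D_t-2)b&=\partial_aH,\\
\hbar(D_t-1)\bar a&=-\partial_{\bar b}H,& \hbar(D_t-2)\bar b&=\partial_{\bar a}H,\\
\hbar(D_t-1)u&=\partial_vH,& \hbar(D_t-2)v+\hbar&=-\partial_uH
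\end{aligned}
\end{equation}
has a unique solution $(a,\bar a,b,\bar b,u,v)$ in $\Q(\nub,\nuw)[\varepsilon][[t^3]]$ with constant term $(\nuw/2,\nub/2,0,0,0,0)$. For this solution,
\begin{equation}\label{IH}
\vec I=\frac{2(H+\eta J)}{J^2}-2 .
\end{equation}
\end{theorem}

\begin{proof}
We prove existence and~\eqref{IH} here, and uniqueness in Section~\ref{sec:unique}. We work with the face variable $N$ and set, for now, $\hbar=\Delta^3t^3$, $J=\hbar N$ and $\cD=\hbar D_t$. Since $\vec F(t,N)=N^2\vec I(tN^{1/3},N^{-2})$, the statement is recovered at the end by replacing $N$ by $1/\varepsilon$ and $t^3$ by $\varepsilon t^3$.

\smallskip\noindent\emph{A change of variables.}
Let $\tilde x=\Delta z^3x$ and $\tilde y=\Delta z^3y$, and let $\hat x=\tilde x+\nuw/2$ and $\hat y=\tilde y+\nub/2$. Then~\eqref{ibp} becomes
\begin{equation}\label{ibp3}
\av{(\hat y-\hat x^2-\alpha)f}=\hbar\av{\partial_{\hat x}f},
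\end{equation}
together with the barred identity. For $f=\hat x^i\hat y^j$, the definition of $\av\cdot$ gives
\[
\cD\av f=\tfrac12\av{(\tilde x^3+\tilde y^3)f}+\tfrac32\hbar\av{\tilde x\,\partial_{\hat x}f+\tilde y\,\partial_{\hat y}f}.
\]
We remove the cubes by applying~\eqref{ibp3} to $(\tilde x-\nuw)f$, and the barred identity to $(\tilde y-\nub)f$. This gives
\begin{equation}\label{Dmom}
\cD\av f=\av{(\hat x\hat y-2\alpha\hat x-2\bar\alpha\hat y+\eta-\hbar)f}+\hbar(i+j)\av f .
\end{equation}

From now on $X$, $Y$, $h_n$ and $\gamma_n$ refer to monic polynomials in $\hat x$ and $\hat y$. In particular $h_n=(\hbar/\Delta)^n\,n!\,e^{F(n+1)-F(n)}$. Set
\[
a_n=X_{nn},\qquad \bar a_n=Y_{nn},\qquad b_n=X_{n,n-1},\qquad \bar b_n=\gamma_nY_{n-1,n}.
\]
The string equations read $X_{n,n-2}=\gamma_n\gamma_{n-1}$, $Y_{n,n+2}=1$, and
\begin{equation}\label{string3}
\begin{gathered}
\bar a_n=a_n^2+\alpha+b_n+b_{n+1},\qquad b_n=\gamma_n(\bar a_{n-1}+\bar a_n),\\
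\gamma_n(1-\gamma_{n-1}-\gamma_{n+1})-b_n\bar b_n/\gamma_n=\hbar n,
\end{gathered}
\end{equation}
together with their barred versions. We take
\[
(a,\bar a,b,\bar b,u,v)=(a_N,\bar a_N,b_N,\bar b_N,\gamma_N,\gamma_{N+1}).
\]
These are series in $\hbar$ with the announced constant terms, and $c=b_{N+1}$. By~\eqref{string3},
\begin{equation}\label{elim}
\begin{aligned}
ua_{N-1}&=\bar b-ua,&\qquad u\gamma_{N-1}&=u-uv-J-b\bar b/u,\\
va_{N+1}&=\bar c-va,& v\gamma_{N+2}&=v-uv-J-\hbar-c\bar c/v,
\end{aligned}
\end{equation}
and $b_{N-1}=\bar a_{N-1}-a_{N-1}^2-\alpha-b$.

\smallskip\noindent\emph{The differential equations.}
For a matrix $M$, define
\begin{align*}
\delta_Ma&=M_{N+1,N}-M_{N,N-1},\\
\delta_Mb&=M_{N+1,N-1}-M_{N,N-2}+(a-a_{N-1})M_{N,N-1},\\
\delta_Mu&=u(M_{NN}-M_{N-1,N-1}),\\
\delta_Mv&=v(M_{N+1,N+1}-M_{NN}).
\end{align*}
The first term of~\eqref{Dmom} is handled by Lemma~\ref{lem:flow}. The second is an infinitesimal dilation of $\hat x$ and $\hat y$, under which $h_n$ has degree $2n$ and $X_{nm}$ has degree $n-m+1$. With $\Phi=XY-2\alpha X-2\bar\alpha Y$, we obtain
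\begin{equation}\label{Dh}
\cD\log h_n=\Phi_{nn}+\eta+\hbar(2n-1),
\end{equation}
\begin{equation}\label{Dvar}
\cD a=\hbar a+\delta_\Phi a,\qquad\qquad \cD g=2\hbar g+\delta_\Phi g\quad\text{for }g\in\{b,u,v\}.
\end{equation}
Using~\eqref{elim}, we find
\[
\begin{array}{c|cccc}
M&\delta_Ma&\delta_Mb&\delta_Mu&\delta_Mv\\ \hline
X&c-b&2ab+2uv-u+J&2au-\bar b&\bar c-2av\\
Y&v-u&2au-\bar b&2\bar au-b&c-2\bar av
\end{array}
\]
The two rows are $(-\partial_b,\partial_a,\partial_v,-\partial_u)$ applied to $H_1$ and to $\bar H_1$, respectively.

For $M=XY$, set $\theta_n=a_n\bar a_n+\gamma_n+\gamma_{n+1}-\gamma_n\gamma_{n+1}$. Multiplying the matrices and using~\eqref{string3} gives
\begin{align*}
M_{nn}&=\theta_n-\hbar n,\\
M_{n,n-1}&=\bar b_n+b_n\bar a_{n-1}+\gamma_n(\bar b_{n-1}-a_{n-1})=\bar b_n+b_n\bar a_n+\gamma_n(\bar b_{n+1}-a_n),\\
M_{n,n-2}&=\gamma_{n-1}b_n+\gamma_nb_{n-1}-\gamma_n\gamma_{n-1}\bar a_{n-1}.
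\end{align*}
With~\eqref{elim}, this yields
\begin{align*}
\delta_Ma&=\bar c-\bar b+\bar a(c-b)+v(\bar b-a)-u(\bar c-a)&&=-\partial_bH_2,\\
\delta_Mb&=(v-1+2a\bar a)b+u(\bar a-2a^2+2a\bar c)+\bar b(a-\bar c)+J\bar a&&=\partial_aH_2,\\
\delta_Mu&=ab+\bar a\bar b-b\bar b+(1-u)\big(J-u(1-2v)\big)-\hbar u&&=\partial_vH_2-\hbar u,\\
\delta_Mv&=c\bar c-ac-\bar a\bar c-(1-v)\big(J-v(1-2u)\big)-\hbar&&=-\partial_uH_2-\hbar.
\end{align*}
Substituting in~\eqref{Dvar} gives the first and third lines of~\eqref{system}. The second line follows by exchanging the colors.

\smallskip\noindent\emph{The value of $\vec I$.}
Write $H_i(N)$ for the value of $H_i$ on our series. Let $a',\bar a',v'$ stand for $a_{N-1},\bar a_{N-1},\gamma_{N-1}$. By~\eqref{string3},
\[
b=u(\bar a+\bar a'),\qquad \bar b=u(a+a'),\qquad J=u\big(1-v-v'-(a+a')(\bar a+\bar a')\big).
\]
After these substitutions, one has the polynomial identities
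\begin{align*}
H_1&=u(\bar\alpha+\bar b)+b(\alpha+b)-u\big(\bar a\bar a'+a(v'+a'\bar a')+a'(v+a\bar a)\big),\\
H_2&=(\alpha+b)(\bar b+u\bar a\bar a')+(\bar\alpha+\bar b)(b+uaa')-u(\alpha+b)(\bar\alpha+\bar b)\\
&\qquad-u(a\bar a'+a'\bar a)-u(v+a\bar a)(v'+a'\bar a')+u^2vv'+Ju.
\end{align*}
These expressions are invariant under $(a,\bar a,v)\leftrightarrow(a',\bar a',v')$. The original definitions of $H_1$ and $H_2$ are invariant under $(u,b,\bar b)\leftrightarrow(v,c,\bar c)$. Combining the two symmetries, we see that $H_i(N)$ equals $H_i(N-1)$ with its parameter $J-\hbar$ replaced by $J$. Hence
\[
H(N+1)-H(N)=\hbar(\theta_N-2\alpha a-2\bar\alpha\bar a)=\hbar(\Phi_{NN}+\hbar N).
\]
On the other hand, \eqref{Dh} and $\cD\log\hbar=3\hbar$ give
\[
\cD\big(F(N+1)-F(N)\big)=\Phi_{NN}+\eta-\hbar(N+1).
\]
At $N=0$ we have $F=0$, and also $H=0$ since $u=b=\bar b=J=0$. Summing over $N$ gives $\cD F=H/\hbar+\eta N-\hbar N^2$. Thus $\vec F/N^2=2(H+\eta J-J^2)/J^2$, which is~\eqref{IH}.
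\end{proof}

\subsection{Uniqueness and the recurrence}\label{sec:unique}

Let $U=(a,\bar a,b,\bar b,u,v)=\sum_nU_nJ^n$, with $U_0$ as in Theorem~\ref{thm:cubic}. The six quantities $u,b,\bar b,v,c,\bar c$ vanish at $U_0$. They form local coordinates there, since their Jacobian is $\pm\Delta$. In these coordinates $H|_{J=0}$ has no linear part, and its quadratic part is $\frac12(u,b,\bar b)\,\mathsf M\,(v,c,\bar c)^{\mathsf T}$, where
\[
\mathsf M=\begin{pmatrix}
\nub^3+\nuw^3-4\nub\nuw-2&3\nuw-\nub^2&3\nub-\nuw^2\\
3\nuw-\nub^2&\nub-\nuw^2&-2\\
3\nub-\nuw^2&-2&\nuw-\nub^2
\end{pmatrix}.
\]
We have $\det\mathsf M=\Delta^2(\nub^3+\nuw^3-6\nub\nuw+8)$, so the Hessian of $H|_{J=0}$ at $U_0$ is invertible.

The left-hand sides of~\eqref{system} carry a factor $J$. Extracting the coefficient of $J^n$ therefore expresses the product of this Hessian by $U_n$ as a polynomial in $\varepsilon,U_0,\dots,U_{n-1}$. This determines $U_n$, and shows that it is a polynomial in $\varepsilon$. Theorem~\ref{thm:cubic} is proved.

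Extracting the powers of $\varepsilon$ as well gives a recurrence with two indices, one for the size and one for (twice) the genus. It can be run with numerical weights whenever $\det\mathsf M\ne0$. This proves Theorem~\ref{thm:cubic-intro}.

\subsection{Three special cases}

In \emph{zero field}, $a=\bar a$ and $b=\bar b$, so that four equations remain.

In the \emph{planar case} $\varepsilon=0$, the system says that $U$ is a critical point of $H$. This recovers the algebraicity of the planar series~\cite{Ka,BK}.

For \emph{bipartite} cubic maps, $\nub=\nuw=0$. Only $u$ and $v$ are nonzero, and $H=-uv(1-u)(1-v)+J(u+v-uv)$. We find
\[
u=J+2J^2+\cdots,\quad v=(1+\varepsilon)J+2(1+\varepsilon)^2J^2+\cdots,\quad H=J^2+(1+\varepsilon^2)J^3+\cdots.
\]
Hence $\vec I=2(1+s)t^3+\cdots$, in agreement with~\cite{BCL}.

\section{A lower bound on the order}\label{sec:lower}

\subsection{Two families of maps}

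By Lemma~\ref{lem:spec}, it suffices to prove the lower bounds of Theorem~\ref{thm:main} for the following families, with and without a field:
\begin{itemize}
\item[(I)] $\cS=\{d\}$, with vertex weights $1$;
\item[(II)] $d$ is even and $\cS=\{k,d\}$ with $k<d$ odd, where vertices of degree $d$ have weight $1$ and vertices of degree $k$ have an indeterminate weight $w$.
\end{itemize}
In this section $\K=\Q(\nub,\nuw)$, or $\K=\Q(\nu)$ in zero field. Let $p=1$ if $d$ is even and $p=2$ otherwise. Set
\[
\kappa=p(d-2)/2,\qquad T=t^{pd/2},\qquad \xi=w^2t^k,\qquad \delta=2k/d .
\]
Then $\vec I=\sum_{n,j}f_{n,j}(s)T^n\xi^j$, where $f_{n,j}$ counts maps with $pn$ vertices of degree $d$ and $2j$ of degree $k$. The derivation $D=\frac2{pd}D_t$ multiplies $T^n\xi^j$ by
\[
E:=n+\delta j.
\]
In family~(I) we take $k=\delta=0$. The variables $\xi$ and $\omega$ below are then absent, and the indices $j$ and $l$ are always $0$.

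Define
\[
\varphi(\rho)=\frac{1+\rho^d}{q(1,\rho)^{d/2}},\qquad
\lambda(\rho)=(pd)^\kappa\varphi(\rho)^p,\qquad
\mu(\rho)=\frac{d^k(1+\rho^k)^2}{k^2\,q(1,\rho)^k},
\]
the last one in family~(II) only. Both $\lambda$ and $\mu$ lie in $\K(\rho)$. The critical points of $\varphi$ are the roots of
\[
\Pi(\rho)=\rho^d-\nuw\rho^{d-1}+\nub\rho-1 .
\]
With a field, $\Pi$ is irreducible over $\K$, since it has degree $1$ in $\nub$ with coprime coefficients. In zero field, $\Pi=\Pi_0\Pi_1$, where $\Pi_0=\rho-1$ for odd $d$ and $\Pi_0=\rho^2-1$ for even $d$. The factor $\Pi_1$ is irreducible for the same reason. In both cases the roots of $\Pi$ are simple.

We group the roots into \emph{classes}: singletons with a field, and sets $\{\rho,1/\rho\}$ in zero field. There are $d$ classes and $\lfloor d/2\rfloor+1$ classes, respectively.

\begin{lemma}\label{lem:distinct}
At each root of $\Pi$, the value $\lambda(\rho)$ is finite and nonzero. If $\lambda(\rho)=\pm\lambda(\rho')$, then $\rho$ and $\rho'$ are in the same class.
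\end{lemma}

\begin{proof}
A root is either a nonconstant function of the weights or a root of $\Pi_0$, so $1+\rho^d\ne0$. Now $\Pi$ is proportional to $(1+\rho^d)\,\partial_\rho q(1,\rho)-2\rho^{d-1}q(1,\rho)$, and $q(1,\rho)$ has no double root. Hence $q(1,\rho)\ne0$.

Let $\ell=\log\lambda(\rho)-\frac{pd}2\log(\nub\nuw-1)$. Since $\rho$ is a critical point, we may differentiate $\ell$ with respect to the weights as if $\rho$ were constant. With a field, this gives
\[
\partial_{\nuw}\ell=-\frac{pd/2}{\nuw-2\rho+\nub\rho^2},\qquad \partial_{\nub}\ell=\rho^2\,\partial_{\nuw}\ell,
\]
and these two derivatives determine $\rho$. In zero field, $\partial_\nu\ell=-\frac{pd}2\big(\nu-\frac{2\rho}{1+\rho^2}\big)^{-1}$ determines $\{\rho,1/\rho\}$.
\end{proof}

\subsection{Asymptotics}

The following lemma is a form of Bender's argument~\cite{Ben}. Fix a real number $\Lambda\ne0$. Call a real series $\sum g_{n,j}T^n\xi^j$ \emph{tame} if, for each $j$, we have $g_{n,j}=O(|\Lambda|^nn!^\kappa n^C)$ for some $C$.

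\begin{lemma}\label{lem:bender}
Let $g=(g^i)$ be a finite tuple of tame series, and let $\Psi$ be a polynomial in $T$, $\xi$ and variables $y_i$. Fix $j$ and $A$. If $M$ is large enough, then as $n\to\infty$,
\[
[T^n\xi^j]\Psi(g)=\sum_i\sum_{m\le M,\ l\le j}g^i_{n-m,j-l}\,[T^m\xi^l](\partial_{y_i}\Psi)(g)+O\big(|\Lambda|^nn!^\kappa n^{-A}\big).
\]
\end{lemma}

\begin{proof}
Work modulo $\xi^{j+1}$. Split each $g^i$ into its terms of degree at most $M$ in $T$ and a tail, and expand $\Psi$ in powers of the tails. The constant term is a polynomial. The linear terms give the stated sum, plus finitely many coefficients of the tails with index less than $n-M$.

Every other term involves at least two tails, with indices $n_1,n_2,\ldots>M$ of sum at most $n$. For these, $\prod n_i!\le(M+1)!\,(n-M-1)!$. So the total error is $O(|\Lambda|^n(n-M-1)!^\kappa n^{C'})$, where $C'$ does not depend on $M$.
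\end{proof}

\begin{prop}\label{prop:asympt}
For each irreducible factor of $\Pi$, there is an embedding of $\K$ in $\mathbb R$ and a real root $\rho$ of this factor with the following property. For every integer $N\ge1$ and every $j$, there is an asymptotic expansion, as $n\to\infty$,
\begin{equation}\label{asympt}
f_{n,j}(N^{-2})\sim C\,\Lambda^n\,\Gamma(E+1)^\kappa\,E^{\beta+\delta j}\sum_{i\ge0}y_{i,j}E^{-i},
\end{equation}
where $C\neq0$ does not depend on $j$, and
\[
\Lambda=\frac{\lambda(\rho)}{N^{\kappa}},\qquad \beta=N+\beta_0,\qquad y_{0,j}=\frac{\big(N^{2-k}\mu(\rho)\big)^j}{(2j)!}.
\]
The constant $\beta_0$ is rational and depends only on $d$.
\end{prop}

\begin{proof}
First embed $\K$ in $\mathbb R$ with $\nub,\nuw>1$. The function $\varphi$ increases near $0$ and decreases near $\infty$, so its maximum on $[0,\infty]$ is attained at a positive root $\rho$ of $\Pi$. By Lemma~\ref{lem:distinct}, all maximizers are in the same class. They therefore give the same value of $\mu$.

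Let $Z=e^{F(N)}$ and $\phi_i=\Tr M_\bullet^i+\Tr M_\circ^i$. Polar coordinates in~\eqref{matrix} give, with $e=pdE/2$,
\[
Z_{n,j}=\frac{2^{e}\,\Gamma(N^2+e)}{\Gamma(N^2)\,(pn)!\,d^{pn}\,(2j)!\,k^{2j}}\int_{\mathcal E}|\phi_d|^{pn}\phi_k^{2j},
\]
where the ellipsoid $\mathcal E=\{\Tr q(M_\bullet,M_\circ)=1\}$ carries its natural probability measure. With Hilbert--Schmidt norms, we have on $\mathcal E$
\[
|\phi_d|\le\|M_\bullet\|^d+\|M_\circ\|^d\le\varphi(\rho)\,q(\|M_\bullet\|,\|M_\circ\|)^{d/2}\le\varphi(\rho),
\]
the last step by the Cauchy--Schwarz inequality. Equality holds throughout exactly at the points $\pm q(1,\rho)^{-1/2}(\pi,\rho\pi)$, where $\rho$ is a maximizer and $\pi$ is an orthogonal projector of rank one. These points form a submanifold of $\mathcal E$ of codimension $(2N^2-1)-(2N-2)$.

Near this submanifold, the defects in the three inequalities are bounded below by a constant times the square of, respectively:
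\begin{itemize}
\item the distance of $M_\bullet$ and $M_\circ$ to the matrices of rank one;
\item the distance of $\|M_\circ\|/\|M_\bullet\|$ to $\rho$, because $\rho$ is a simple root of $\Pi$;
\item the distance between $M_\bullet/\|M_\bullet\|$ and $M_\circ/\|M_\circ\|$.
\end{itemize}
So the maximum is nondegenerate in the normal directions. By Laplace's method, the integral equals $\varphi(\rho)^{pn}n^{N-N^2-1/2}$ times an asymptotic series in $1/n$. The constant term of this series is a positive multiple, independent of $j$, of $\big((1+\rho^k)^2q(1,\rho)^{-k}\big)^j$. By Stirling's formula and the relation $k=(\kappa+1)\delta$, the coefficients $EZ_{n,j}$ have an expansion of the form~\eqref{asympt}, with $\lambda(\rho)$ and $\mu(\rho)$ in place of $\Lambda$ and $N^{2-k}\mu(\rho)$.

Now let $G=DF$. By positivity, $0\le G_{n,j}\le EZ_{n,j}$. Applying Lemma~\ref{lem:bender} to the right-hand side of $DZ=ZG$ gives, to any prescribed precision,
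\[
G_{n,j}\approx EZ_{n,j}-\sum_{(m,l)\ne(0,0)}\big(Z_{m,l}\,G_{n-m,j-l}+G_{m,l}\,Z_{n-m,j-l}\big),
\]
where the sum is finite. The term indexed by $(m,l)$ has relative size $O(n^{-\kappa m-kl})$. By iteration, $G_{n,j}$ has an expansion of the same form as $EZ_{n,j}$, with the same leading term. Finally $f_{n,j}(N^{-2})=pd\,N^{-2-\kappa n-(k-2)j}\,G_{n,j}$ by Euler's formula, and~\eqref{asympt} follows.

It remains to reach every irreducible factor. With a field there is only one. In zero field we choose $\nu$ transcendental, as follows.
\begin{itemize}
\item As $\nu$ decreases to $1$, the maximizers tend to $1$, which is a simple root of $\Pi|_{\nu=1}=(\rho-1)(\rho^{d-1}+1)$. Hence $\rho=1$ for $\nu$ close to $1$.
\item As $\nu\to\infty$, we have $\varphi(1)/\varphi(0)\to2^{1-d/2}<1$. Hence $\rho$ is a root of $\Pi_1$ for large $\nu$.
\item For even $d$, the number of bicolored edges has the parity of the number of white vertices of odd degree. So replacing $\nu$ by $-\nu$ multiplies $f_{n,j}$ by $(-1)^e$ and replaces $\phi_k$ by $\Tr M_\bullet^k-\Tr M_\circ^k$. Repeat the above argument with this amplitude and $\nu$ close to $1$, bounding $|G_{n,j}|$ by its positive counterpart. The amplitude vanishes where $|\phi_d|$ is maximal, so $y_{0,j}=0$ for $j>0$. Since $\mu(-1)=0$ and $\lambda(\pm1)$ is a common constant times $(\nu\pm1)^{d/2}$, this gives~\eqref{asympt} for $\rho=-1$ and $\nu$ slightly below $-1$.\qedhere
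\end{itemize}
\end{proof}

\subsection{The linearized equation}

We can now conclude.

\begin{proof}[Proof of the lower bounds of Theorem~\ref{thm:main}]
Let $r$ be the order of $\vec I$. There is a nonzero polynomial $\Psi(y_0,\dots,y_r)$, with coefficients in $\Q[\nub,\nuw,s,T,\xi]$, such that $\Psi(\vec I,D\vec I,\dots,D^r\vec I)=0$. Take it of minimal total degree in the $y_h$. Then the series
\[
(\partial_{y_h}\Psi)(\vec I,\dots,D^r\vec I)=\sum_{m,l}c_{m,l,h}\,T^m\xi^l\qquad(0\le h\le r)
\]
are not all zero. Let $\tau$ be the largest value of $h-\kappa m-kl$ for which $c_{m,l,h}\ne0$, and set
\[
\chi(\zeta,\omega)=\sum_{h-\kappa m-kl=\tau}c_{m,l,h}\,\zeta^m\omega^l .
\]
For fixed $l$, the exponents $m$ in this sum lie in an interval of length $r/\kappa$. Looking at one nonzero coefficient in $\omega$, we see that \emph{$\chi$ has at most $r/\kappa$ nonzero roots $\zeta$ that do not depend on $\omega$, counted with multiplicity}. We now exhibit such roots.

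\smallskip\noindent\emph{Indicial polynomials.}
With $m'=m+\delta l$, define polynomials $\cP_i(\zeta,\omega,x)$ by the formal expansion at $E=\infty$
\[
\sum_{m,l,h}c_{m,l,h}\,\zeta^m\omega^l\,(E-m')^h\,\frac{\Gamma(E-m'+1)^\kappa}{\Gamma(E+1)^\kappa}\,E^{-\delta l}\Big(1-\frac{m'}E\Big)^x=\sum_{i\ge0}E^{\tau-i}\,\cP_i(\zeta,\omega,x).
\]
This makes sense because the term $(m,l,h)$ is $E^{h-\kappa m-kl}$ times a power series in $1/E$. The polynomial $\cP_i$ has coefficients in $\Q[\nub,\nuw,s]$ and degree at most $i$ in $x$. Its coefficient of $x^i$ is
\[
\frac{(-1)^i}{i!}\,(\zeta\partial_\zeta+\delta\,\omega\partial_\omega)^i\chi .
\]

Fix a root $\rho$ of $\Pi$. Substitute $s=N^{-2}$ and $\zeta=\zeta_\rho:=N^\kappa/\lambda(\rho)$, with $N$ an indeterminate. If the first $i$ polynomials $\cP_0,\dots,\cP_{i-1}$ vanish under this substitution, then by the last formula and induction, $\zeta_\rho$ is a root of $\chi$ of multiplicity at least $i$. So there is a first one that does not vanish, say $\cP^\rho(\omega,x)$, and
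\begin{equation}\label{mult}
\text{the multiplicity of }\zeta_\rho\text{ in }\chi\text{ is at least }\deg_x\cP^\rho .
\end{equation}

Take $\rho$ and the embedding as in Proposition~\ref{prop:asympt}, and let $N$ be a positive integer. By Lemma~\ref{lem:bender}, the asymptotic expansion of
\[
\sum_{m,l,h}c_{m,l,h}\,(E-m')^h\,f_{n-m,j-l}(N^{-2})
\]
vanishes to all orders. Insert~\eqref{asympt} and extract the first term. Summing over $j$, we obtain
\begin{equation}\label{indicial}
\cP^\rho(\omega,\,N+\beta_0+\delta\,\omega\partial_\omega)\,\cosh\sqrt{N^{2-k}\mu(\rho)\,\omega}=0,
\end{equation}
where powers of $\omega$ are written on the left. In family~(I), this reads $\cP^\rho(N+\beta_0)=0$.

Each coefficient of~\eqref{indicial} in $\omega$ is a Laurent polynomial in $N$ over $\K(\rho)$, and it vanishes at all positive integers. Hence~\eqref{indicial} holds for an indeterminate $N$, and also for all conjugates of $\rho$. Since Proposition~\ref{prop:asympt} reaches every irreducible factor, it holds for every root of $\Pi$.

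\smallskip\noindent\emph{Counting roots.}
Let $\iota(\rho)=2$ in family~(II) when $\rho\ne-1$, and $\iota(\rho)=1$ otherwise. In family~(I), $\cP^\rho$ has the root $N+\beta_0$. In family~(II), embed $\overline\K(N)$ in $\mathbb C$. The operator $\cP^\rho(\omega,\delta\,\omega\partial_\omega)$ has order $\deg_x\cP^\rho$. By~\eqref{indicial} it annihilates
\[
\omega^{(N+\beta_0)/\delta}\exp\Big(\pm\sqrt{N^{2-k}\mu(\rho)\,\omega}\Big),
\]
because, when $\mu(\rho)\neq0$, the two exponentials are linearly independent over $\mathbb C(\sqrt\omega)$. As $\mu(\rho)=0$ only for $\rho=-1$, we get $\deg_x\cP^\rho\ge\iota(\rho)$ in all cases.

We now replace $N$ by $-N$, which fixes $s$ and hence $\chi$.
\begin{itemize}
\item If $\kappa$ is odd, this shows that $-\zeta_\rho$ is a root of $\chi$ with the same multiplicity as $\zeta_\rho$.
\item If $\kappa$ is even, $\zeta_\rho$ and $\cP^\rho$ are unchanged, while $N+\beta_0$ becomes $-N+\beta_0$. This gives a second root in family~(I). In family~(II) it gives $\iota(\rho)$ further solutions, with new exponents at $\omega=0$. So $\deg_x\cP^\rho\ge2\iota(\rho)$.
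\end{itemize}
By~\eqref{mult}, each class thus contributes at least $2\iota(\rho)$ roots of $\chi$, counted with multiplicity. By Lemma~\ref{lem:distinct}, different classes contribute different roots. Therefore
\[
r\ge2\kappa\sum_{\text{classes}}\iota(\rho).
\]
In family~(I), this bound is $2\kappa d$ with a field and $2\kappa(\lfloor d/2\rfloor+1)$ in zero field, where $\kappa=d-2$ for odd $d$ and $\kappa=(d-2)/2$ for even $d$. In family~(II), it is $4\kappa d=2d(d-2)$ with a field and $2\kappa(d+1)=(d+1)(d-2)$ in zero field. These are the numbers of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
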